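\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Betti Numbers and the Lefschetz Properties]{Graded Betti Numbers
Separate the Weak and Strong Lefschetz Properties}
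\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic zero.  Harima, Migliore, Nagel and
Watanabe conjectured that the graded Betti numbers of an Artinian
$K$-algebra with the Weak Lefschetz property are always those of some
algebra with the Strong Lefschetz property.  We prove the following.
\begin{enumerate}
\item The conjecture is false in every codimension $n \geq 3$.  There are
Betti tables which force the Weak Lefschetz property and exclude the
Strong one, even for almost complete intersections in three variables.

\item For Gorenstein algebras the conjecture is true in codimension at
most three, and it is false, in the same strong sense, in every
codimension $n \geq 7$.

\item If $I$ is a complete intersection of height $n \geq 6$ and $L$ is a
general linear form, then the degrees of the generators of $I$ need not
determine the graded Betti numbers of $(I,L)$.  This answers a question of
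the same authors.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Let $R = K[x_1,\dots,x_n]$, where $K$ has characteristic zero, and let
$\fm = (x_1,\dots,x_n)$.  By an {\em algebra of codimension $n$} we mean a
graded Artinian quotient $A = R/I$ with $I \subset \fm^2$.  A form $g$ of
degree $j$ {\em has maximal rank} on $A$ if each of the maps
$\times g : A_i \rightarrow A_{i+j}$ is injective or surjective.  The
algebra has the {\em Weak Lefschetz property} if a general linear form
$\ell$ has maximal rank, and the {\em Strong Lefschetz property} if all
powers of $\ell$ do.

Harima, Migliore, Nagel and Watanabe \cite{HMNW} discovered that these two
properties are hard to tell apart numerically.  They allow the same Hilbert
functions, and for each Hilbert function they impose the same sharp upper
bound on the graded Betti numbers.  The picture for Gorenstein algebras is
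similar (cf.\ \cite{MN}, \cite{altafi}).  The paper \cite{HMNW} closes with
the conjecture that the graded Betti numbers never detect a difference:
whatever Betti numbers occur with the Weak Lefschetz property should also
occur with the Strong Lefschetz property.

There has been a good deal of related work.  The Hilbert functions which
force the Weak Lefschetz property were found in \cite{MZ}, and those which
force the Strong Lefschetz property in \cite{ZZ}.  Wiebe \cite{wiebe}
related the Weak Lefschetz property to the Betti numbers of componentwise
linear ideals, and Abdallah and Schenck \cite{AS} compared resolutions and
Lefschetz properties for certain Gorenstein algebras of codimension four.
Many algebras with the Weak but not the Strong Lefschetz property are
known.  To contradict the conjecture, however, one has to control {\em all}
algebras with a given Betti table, and we do not know of such an example in
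the literature.

\begin{definition}
The Betti table of an algebra is {\em separating} if every algebra with
this table has the Weak Lefschetz property and none of them has the Strong
Lefschetz property.
\end{definition}

In section 2 we show that separating tables exist exactly in the
codimensions $n \geq 3$ (Corollary \ref{allcodim}).  In three variables
they exist for ideals with four generators, and a Betti table can prescribe
any finite interval of integers $j \geq 2$ as the set of exponents for
which $\ell^j$ fails to have maximal rank (Theorem \ref{interval}).  These
examples are elementary.  They rest on the absence of generators in high
degrees.

The Gorenstein case, treated in section 3, is more delicate.  Known
results combine to prove the conjecture in codimension three (Proposition
\ref{gor3}).  Our main result (Theorem \ref{gor}) is that separating
Gorenstein tables exist in every codimension $n \geq 7$.  The idea is to
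place, in the first rows of the table, the resolution of a two-dimensional
level ring whose $h$-vector prevents it from being generically Gorenstein.

In section 4 we turn to the first of the questions which motivated
\cite{HMNW}.  If $I$ is an Artinian complete intersection and $L$ is a
general linear form, do the degrees of the generators of $I$ determine the
graded Betti numbers of $(I,L)$?  The answer is affirmative for $n = 3$
\cite{HMNW}.  We show that it is negative for every $n \geq 6$, even among
complete intersections with the Strong Lefschetz property (Theorem
\ref{section}).

We should say clearly what is not proved here.  The central problem in this
subject is whether all complete intersections have the Lefschetz
properties, as the monomial ones do (\cite{stanley2}, \cite{watanabe},
\cite{RRR}); see \cite{BMMN} for recent progress.  We settle neither this
problem nor its height three case, conjectured in \cite{HMNW}.  An
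affirmative answer to the question of section 4 would have given the Weak
Lefschetz property for all complete intersections, and Theorem
\ref{section} shows only that this stronger statement is false.

Throughout, $h_A(i) = \dim_K A_i$ and
$\beta_{i,j}(A) = \dim_K [\Tor_i^R(A,K)]_j$.  Recall that the Betti table
$(\beta_{i,j})$ of an algebra determines its codimension and its Hilbert
function.  When we use inverse systems, the dual variables are written in
capitals, and $\circ$ denotes the action by differentiation.


\section{Separating tables in codimension three and higher}

\begin{notation}
For $b \geq 4$ let $H_b$ be the Hilbert function of a complete intersection
of type $(3,b)$ in two variables.  Thus
\[
H_b(i) = \min\{i+1,\ 3,\ b+2-i\} \quad \mbox{for } 0 \leq i \leq b+1,
\]
and $H_b(i) = 0$ otherwise.
\end{notation}

We will use the fact that every graded Artinian quotient of $K[y,z]$ has
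the Strong Lefschetz property (\cite{HMNW}, Proposition 4.4).  We also need
the following observation.

\begin{lemma} \label{tail}
Let $C$ be a graded Artinian quotient of $K[y,z]$ whose ideal is generated
in degrees at most $b$.  If $C_{b+1} \neq 0$ then $h_C(i) \geq H_b(i)$ for
all $i$.
\end{lemma}

\begin{proof}
A nonzero linear functional on $C_{b+1}$ defines a Gorenstein quotient $G$
of $C$ of socle degree $b+1$.  Since there are two variables, $G$ is a
complete intersection, say of type $(a',b')$ with $a' \leq b'$ and
$a'+b' = b+3$.  The elements of degree at most $b$ in its ideal generate an
ideal of height two, so $b' \leq b$ and $a' \geq 3$.  Hence
$h_G(i) = \min\{i+1,a',b+2-i\} \geq H_b(i)$ for $0 \leq i \leq b+1$.
\end{proof}

\begin{theorem} \label{interval}
Let $R = K[x,y,z]$ and $2 \leq k \leq b-2$.  Let $A$ be any algebra with
the same Betti table as $R/I_0$, where
\[
I_0 = (xy,\ xz,\ x^{k+1},\ y^3,\ z^b).
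\]
\begin{itemize}
\item[(a)] If $j < k$ or $j > b-2$, then the $j$-th power of a general
linear form has maximal rank on $A$.
\item[(b)] If $k \leq j \leq b-2$, then no form of degree $j$ has maximal
rank on $A$.
\end{itemize}
The same statements hold, with $k=3$, for the almost complete intersection
\[
I_0 = (xy,\ xz,\ x^3+y^3,\ z^b), \qquad b \geq 5.
\]
In particular, all of these tables are separating.
\end{theorem}

\begin{proof}
In both cases the ideal of $R/I_0$ generated by $x$ has the basis
$x,x^2,\dots,x^k$, and the quotient by it is $K[y,z]/(y^3,z^b)$.  Therefore
\begin{equation} \label{hf}
h_A(i) = \left\{ \begin{array}{ll}
H_b(i)+1 & \mbox{if } 1 \leq i \leq k, \\
H_b(i) & \mbox{otherwise.}
\end{array} \right.
\end{equation}
We first show that $A = R/I$ is built in the same way as $R/I_0$.

The ideal $I$ contains exactly two independent quadrics.  They have a
linear syzygy because $\beta_{2,3}(A) \neq 0$.  So they are $wL_1$ and
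$wL_2$ for linear forms $w,L_1,L_2$, with $L_1$ and $L_2$ independent.  Put
$M = wA$ and $C = A/M$.  Then $M$ is a cyclic module over
$R/(L_1,L_2) \cong K[t]$, generated in degree 1, and $C$ is a quotient of a
polynomial ring in two variables by an ideal containing no nonzero quadric.

Since $I$ is Artinian and generated in degrees at most $b$, its image in
$K[t]$ contains $t^b$.  Hence $M_{b+1} = 0$ and $C_{b+1} = A_{b+1} \neq 0$.
Lemma \ref{tail} gives $h_C \geq H_b$.

We claim that the ideal of $C$ contains a nonzero cubic.  If not, then
$h_C(3) = 4$ and $h_C(4) \geq 5 - \beta_{1,4}(A)$.  For $k = 2$ this
contradicts $h_A(3) = 3$.  For $k = 3$ it contradicts $h_A(4) = 3$ and
$\beta_{1,4}(A) \leq 1$.  For $k \geq 4$ it contradicts $h_A(4) = 4$ and
$\beta_{1,4}(A) = 0$.  The claim follows, so $h_C(i) \leq \min\{i+1,3\}$
for all $i$.  For $i \geq b$ we also have $h_C(i) \leq h_A(i) = H_b(i)$.
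We conclude that $h_C = H_b$, and then (\ref{hf}) shows that
$M \cong (K[t]/(t^k))(-1)$.

Now suppose that $k \leq j \leq b-2$.  Then $h_A(1) = h_A(j+1) = 3$, while
every form of degree $j$ annihilates $w \in A_1$.  This proves (b).

For (a), let $\ell$ be general and consider
$\times \ell^j : A_i \rightarrow A_{i+j}$ together with the induced maps on
$M$ and $C$.  The map on $C$ has maximal rank, and the map on $M$ is
surjective for $i \geq 1$.  If $i \geq 2$, or if $i = 1$ and $j > b-2$,
then $H_b(i) \geq H_b(i+j)$.  So both induced maps are surjective, and
hence so is the map on $A$.  If $i = 1$ and $j < k$ then both induced maps
are injective, and so is the map on $A$.  Finally, for $i = 0$ we note that
$\ell^j \neq 0$ in $C$ if $j \leq b+1$, and that $A_j = 0$ if $j > b+1$.
\end{proof}

\begin{example}
The smallest almost complete intersection in the theorem is
$(xy,xz,x^3+y^3,z^5)$, with Hilbert function $(1,3,4,4,3,2,1)$.  On every
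algebra with its Betti table, $\ell^j$ has maximal rank if and only if
$j \neq 3$.  The number of generators cannot be lowered, since a table with
three generators is that of a monomial complete intersection.
\end{example}

\begin{corollary} \label{allcodim}
Separating tables exist in codimension $n$ if and only if $n \geq 3$.
\end{corollary}

\begin{proof}
For $n \leq 2$ every algebra has the Strong Lefschetz property.  For
$n \geq 3$ let $A = R/I$ have the same Betti table as the quotient by
\[
(x_3,\dots,x_n)\,\fm^2 + (x_1^3,x_2^4).
\]
Then $I$ is generated in degrees 3 and 4, and
$h_A = (1,n,\binom{n+1}{2},3,2,1)$.  The Gorenstein quotient $G$ of $A$ of
socle degree 5 satisfies $h_G(1) = h_G(4) \leq 2$.  So we can factor $A$ by
$n-2$ independent linear forms and obtain a quotient $C$ with
$C_5 \neq 0$.  By Lemma \ref{tail} we have $h_C \geq (1,2,3,3,2,1)$.  Hence
equality holds, and $A_i = C_i$ for $i \geq 3$.

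For general $\ell$, the map $\times \ell : A_i \rightarrow A_{i+1}$ is
injective for $i \leq 1$ because $I_2 = 0$, and it is surjective for
$i \geq 2$ because this is true for $C$.  On the other hand, multiplication
by any quadric from $A_1$ to $A_3 = C_3$ factors through $C_1$.  Its rank
is at most 2, whereas the maximal rank is 3.
\end{proof}


\section{Separating tables of Gorenstein algebras}

We begin with the positive result.  It only assembles known facts: the
inequalities on the degrees are in \cite{diesel} (see also \cite{HTV}), and
polytopes were used to realize Gorenstein Betti tables in \cite{MN}.

\begin{proposition} \label{gor3}
Every Gorenstein algebra of codimension at most three has the same Betti
table as an algebra with the Strong Lefschetz property.
\end{proposition}

\begin{proof}
We may assume that the codimension is three.  By \cite{BE} the ideal is
minimally generated by the submaximal Pfaffians of an alternating matrix of
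odd size $2r+1$.  Let $2 \leq d_1 \leq \dots \leq d_{2r+1}$ be their
degrees and define $\theta$ by $r\theta = \sum d_i$.  The $(i,j)$ entry has
degree $\theta - d_i - d_j$, and it is zero unless this number is positive.
The $d_i$ determine the Betti table.

We have $d_i + d_j < \theta$ whenever $i < j$ and $i+j \leq 2r+3$.  Indeed,
it suffices to check this for $2 \leq i \leq r+1$ and $j = 2r+3-i$.  If it
failed, the last $i-1$ columns would have nonzero entries only in the first
$i-1$ rows, and the Pfaffian omitting the first row and column would be
zero.

Consider the cycle which visits the indices in the order
\[
1,\ 2r+1,\ 2,\ 2r,\ \dots,\ r,\ r+2,\ r+1,
\]
and call its edges $e_1,\dots,e_{2r+1}$, in cyclic order.  Give the edge
$\{i,j\}$ the weight $\theta-d_i-d_j$, which is positive by the above.  The
unique perfect matching of the cycle with the vertex $i$ removed has total
weight $r\theta - \sum_{j \neq i} d_j = d_i$.

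At the $k$-th vertex of a regular $(2r+1)$-gon centered at the origin,
place as many points as the weight of $e_{2k}$ (indices modulo $2r+1$).
The sets of $r$ consecutive vertices then carry $d_1,\dots,d_{2r+1}$
points, in some order.  Every open half-plane bounded by a line through the
origin contains at least two of the points, and no two of them are
antipodal.  So they form the Gale diagram of a simplicial polytope whose
number of vertices exceeds its dimension by three (\cite{grunbaum},
Sections 5.4 and 6.3).  A set of points is a proper face exactly when the
origin is interior to the convex hull of the remaining points.  Thus the
minimal non-faces are the sets carried by $r$ consecutive vertices.

The Stanley--Reisner ring of the boundary of this polytope is therefore
Gorenstein of codimension three, with generators of degrees
$d_1,\dots,d_{2r+1}$.  By Stanley's theorem \cite{stanley3} it has an
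Artinian reduction with the Strong Lefschetz property over $\mathbb Q$, and
hence over $K$.
\end{proof}

The rest of the section is devoted to the proof of the following theorem.

\begin{theorem} \label{gor}
For every $n \geq 7$ there is a Gorenstein algebra of codimension $n$ whose
Betti table is separating.  Moreover, there is a degree $j$ such that no
form of degree $j$ has maximal rank on any algebra with this table.
\end{theorem}

\begin{notation}
An algebra is {\em level} if its socle lies in a single degree.  For a
Hilbert function $\underline{h} = (h_0,\dots,h_\sigma)$ with
$h_\sigma \neq 0$ we put
\[
\mu(\underline{h}) = \sum_{j=0}^\sigma (2j-\sigma)\,h_j .
\]
\end{notation}

The first half of the next proof is Stanley's argument for the inequalities
satisfied by the $h$-vector of a Cohen-Macaulay domain \cite{stanley4}.
The second half uses two large orthogonal subspaces, a familiar reason for
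the vanishing of a higher Hessian (cf.\ \cite{gondim}).

\begin{lemma} \label{degenerate}
Assume that $\mu(\underline{h}) < 0$.  Then there is an integer $m_0$,
depending only on $\underline{h}$, with the following property.  Let
$S = R/J$ be a graded Cohen-Macaulay ring of dimension two whose Artinian
reduction is level with Hilbert function $\underline{h}$.  Then for every
$m \geq m_0$ and every linear map $\varphi : S_{2m} \rightarrow K$, the
bilinear form $(a,a') \mapsto \varphi(aa')$ on $S_m$ is degenerate.
\end{lemma}

\begin{proof}
Let $L_1,L_2$ be a regular sequence of linear forms on $S$, let
$P = K[L_1,L_2]$, and let $Q$ be the fraction field of $P$.  Then $S$ is a
free $P$-module of rank $e = \sum h_j$.  It has a homogeneous basis
$a_1,\dots,a_e$ with $h_j$ elements of degree $j$.  The ring
$E = S \otimes_P Q$ is a $Q$-algebra of dimension $e$.

(I) We show that $E$ is not Gorenstein.  Let $\omega = \Hom_P(S,P)$.  The
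module $\omega/(L_1,L_2)\omega$ is the $K$-dual of the level algebra
$S/(L_1,L_2)$, so by Nakayama's lemma $\omega$ is generated over $S$ by
$\omega_{-\sigma}$.  Suppose that $E$ is Gorenstein, so that
$\omega \otimes_P Q = \Hom_Q(E,Q)$ is a free $E$-module of rank one.  For
each of the finitely many maximal ideals $\fp$ of $E$, the elements of
$\omega_{-\sigma}$ lying in $\fp\,(\omega \otimes_P Q)$ form a proper
$K$-subspace.  As $K$ is infinite, some $\psi \in \omega_{-\sigma}$ avoids
all of these subspaces, and hence generates $\Hom_Q(E,Q)$.  This means that
$\det\,[\psi(a_ia_j)] \neq 0$.  But this determinant is a homogeneous
element of $P$ of degree
\[
\sum_{i=1}^e (2\deg a_i - \sigma) = \mu(\underline{h}) < 0,
\]
which is impossible.

(II) Let $\fn$ be the nilradical of $E$ and $\fs = 0 :_E \fn$ its socle.
Each local factor of $E$ contributes at least one copy of its residue field
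to $\fs$, and by (I) some factor contributes at least two.  Hence
$\dim_Q \fs > \dim_Q E/\fn$, that is,
\begin{equation} \label{toobig}
\dim_Q \fn + \dim_Q \fs \geq e+1 .
\end{equation}

(III) By Cramer's rule, the kernel of a homogeneous map of graded free
$P$-modules has, after tensoring with $Q$, a basis of homogeneous vectors
whose nonzero entries are minors of the matrix, up to sign.  The degrees of
these vectors are bounded in terms of the ranks and shifts of the two
modules.  Since the characteristic is zero, $\fn$ is the kernel of the
trace form, which is given by a map $S \rightarrow \omega$ of degree zero.
So $\fn$ has a $Q$-basis of homogeneous elements $u_1,\dots,u_p \in S$ of
degrees bounded in terms of $\underline{h}$.  Applying the same remark to
the map
\[
S \rightarrow \bigoplus_{i=1}^p S(\deg u_i), \qquad
a \mapsto (au_1,\dots,au_p),
\]
we obtain such a basis $v_1,\dots,v_q$ of $\fs$.  Let
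$\delta = \delta(\underline{h})$ be a bound for all of these degrees, and
set $m_0 = (e+1)\delta$.

(IV) Let $m \geq m_0$, and let $U$ and $V$ be the components of degree $m$
of the free modules $\bigoplus Pu_i$ and $\bigoplus Pv_i$.  Then $UV = 0$,
so $U$ and $V$ are orthogonal for the given form.  By (\ref{toobig}),
\[
\dim_K U + \dim_K V \geq (e+1)(m+1-\delta) > e(m+1) \geq \dim_K S_m .
\]
This cannot happen for a nondegenerate form.
\end{proof}

We now need level algebras to which the lemma applies.  The following ones
are a variation on Stanley's idealization construction \cite{stanley1},
with two dual generators sharing the same derivatives.

\begin{lemma} \label{level}
For every $c \geq 5$ there is a level algebra $B$ of codimension $c$ and
type two with $\mu(h_B) < 0$.
\end{lemma}

\begin{proof}
First let $c = 5$, with variables $x,y,z,u,v$.  For an integer $b \geq 1$
put
\[
G_1 = U^{b+2}V^b, \quad G_2 = U^bV^{b+2}, \quad
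F_1 = XG_1 + YG_2, \quad F_2 = YG_1 + ZG_2 .
\]
Let $B$ be the quotient by $\Ann(F_1) \cap \Ann(F_2)$.  It is level of type
two and socle degree $\sigma = 2b+3$, and its Hilbert function is that of
the module $\Omega$ generated by $F_1$ and $F_2$.  Write
$\Omega = \Omega' \oplus \Omega''$, where the summands have degree 0 and 1,
respectively, in $X,Y,Z$.

Let $\Lambda_i$ be the set of monomials $p$ in $u,v$ with
$p \circ G_i \neq 0$, let $\Lambda = \Lambda_1 \cup \Lambda_2$, and let
$\lambda(t) = \sum_{p \in \Lambda} t^{\deg p}$.  The space $\Omega'$ is
spanned by the monomials dividing $G_1$ or $G_2$, so its Hilbert series is
$\lambda(t)$.  The space $\Omega''$ is spanned by the forms $p \circ F_1$
and $q \circ F_2$ with $p,q \in \Lambda$.  Looking at the coefficients of
$X$ and $Z$, we see that a linear relation among these forms can involve
only $p \notin \Lambda_1$ and $q \notin \Lambda_2$.  Up to nonzero scalars,
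the corresponding forms $p \circ F_1$ are the monomials $YU^iV^j$ with
$i \leq b$, $j \leq 1$, and the forms $q \circ F_2$ are those with
$i \leq 1$, $j \leq b$.  So there are exactly four independent relations,
coming from $Y$, $YU$, $YV$ and $YUV$.  The Hilbert series of $B$ is
therefore
\begin{equation} \label{series}
\lambda(t) + 2t^\sigma \lambda(t^{-1}) - t(1+t)^2 .
\end{equation}
In particular $h_B(1) = 2+4-1 = 5$.

Each $\Lambda_i$ has $(b+1)(b+3)$ elements, of average degree $b+1$, and
$\Lambda_1 \cap \Lambda_2$ has $(b+1)^2$ elements, of average degree $b$.
Hence
\[
\sum_{p \in \Lambda} (2\deg p - \sigma) = -2(b+1)(b+3) + 3(b+1)^2
= (b+1)(b-3).
\]
Replacing $\lambda(t)$ by $t^\sigma\lambda(t^{-1})$ changes the sign of
this sum, so (\ref{series}) gives
\[
\mu(h_B) = -(b+1)(b-3) - 4(4-\sigma) = -b^2+10b-1 .
\]
This is negative for $b \geq 10$.

To increase the codimension by one, multiply $F_1$ and $F_2$ by a new
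variable.  This multiplies the Hilbert series by $1+t$ and $\mu$ by 2.
\end{proof}

\begin{construction} \label{constr}
Let $n \geq 7$ and write $R = R'[w_1,w_2]$, where $R'$ has $n-2$ variables.
Let $B$ be a quotient of $R'$ as in Lemma \ref{level}, with dual generators
$F_1,F_2$, socle degree $\sigma$ and length $e$.  Put
$S_0 = B[w_1,w_2] = R/J_0$.  The ideal $J_0$ is generated in degrees at
most $\sigma+1$.

There is an integer $\rho$ which bounds the regularity of $R/J$ for all
homogeneous ideals $J \subset R$ generated in degrees at most $\sigma+1$;
one can take $\rho = (2\sigma+2)^{2^{n-2}}$ (see \cite{CS}).  Let $m_0$ be
the integer which Lemma \ref{degenerate} assigns to $h_B$.  Choose
\[
m > \max\{m_0,\ \rho,\ \sigma+1\} \quad \mbox{and} \quad N \geq 4(m+1)e,
\]
and set $A_0 = R/\Ann(F)$, where
\[
F = F_1\, W_1^N W_2^m + F_2\, W_1^m W_2^N .
\]
This is a Gorenstein algebra of socle degree $s = \sigma+N+m$.
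\end{construction}

\begin{proof}[Proof of Theorem \ref{gor}]
We keep the notation of Construction \ref{constr} and proceed in four
steps.

(I) {\em The rings $A_0$ and $S_0$ agree in degrees at most $m$.}  Clearly
$J_0$ annihilates $F$.  Let $a = \sum a_{ij}w_1^iw_2^j$ be a form of degree
at most $m$, with $a_{ij} \in R'$.  Then $a \circ F$ is a sum of nonzero
multiples of the forms
\[
(a_{ij} \circ F_1)\,W_1^{N-i}W_2^{m-j} \quad \mbox{and} \quad
(a_{ij} \circ F_2)\,W_1^{m-i}W_2^{N-j}.
\]
Since $N > 2m$, all the monomials in $W_1,W_2$ that appear here are
distinct.  So $a \circ F = 0$ implies that each $a_{ij}$ annihilates $F_1$
and $F_2$, i.e.\ that $a \in J_0$.  In particular, $A_0$ has codimension
$n$.

From now on let $A = R/I$ be any algebra with the Betti table of $A_0$.  It
is Gorenstein and $h_A = h_{A_0}$.

(II) {\em The algebra $A$ has the Weak Lefschetz property.}  This is the
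usual effect of a long flat Hilbert function (cf.\ \cite{IK}).  Fix a
homogeneous basis of the inverse system of $B$.  Every derivative of $F$ is
a linear combination of products of one of these $e$ forms with a monomial
dividing $W_1^NW_2^m$ or $W_1^mW_2^N$.  There are at most $2(m+1)$ such
monomials of any given degree.  So with $t = 2(m+1)e$ we have
$h_A(t) \leq t$, and also $2t \leq s$.  When $h_A(t) \leq t$, Green's
hyperplane restriction theorem \cite{green} gives $[A/\ell A]_t = 0$ for a
general linear form $\ell$.  Thus $\times \ell : A_i \rightarrow A_{i+1}$
is surjective for $i \geq t-1$.  By duality it is injective for
$i \leq s-t$, and these two ranges cover all $i$.

(III) {\em In degrees at most $m$, the algebra $A$ agrees with a ring $S$
to which Lemma \ref{degenerate} applies.}  Computing $\Tor$ with the Koszul
complex shows that $\beta_{i,i+j}$ depends only on the components of degree
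at most $j+1$.  By (I) we get
\[
\beta_{i,i+j}(A) = \beta_{i,i+j}(A_0) = \beta_{i,i+j}(S_0)
\quad \mbox{for all } j \leq m-1 .
\]
In particular, the minimal generators of $I$ of degree at most $m$ all have
degree at most $\sigma+1$.  Let $J$ be the ideal that they generate and
$S = R/J$.  Then $S$ agrees with $A$ in degrees at most $m$, so
$\beta_{i,i+j}(S) = \beta_{i,i+j}(S_0)$ for $j \leq m-1$.  For $j \geq m$
both sides are zero, because $m > \rho$.  So $S$ and $S_0$ have the same
Betti table.  The table determines the Hilbert series, the projective
dimension and the shifts in the last free module.  Hence $S$ is
Cohen-Macaulay of dimension two, and its Artinian reduction is level with
Hilbert function $h_B$.

(IV) {\em No form $g$ of degree $s-2m$ has maximal rank on $A$.}  Define
$\varphi : S_{2m} \rightarrow A_s \cong K$ by $\varphi(a) = ga$.  By Lemma
\ref{degenerate} there is a nonzero $a \in S_m = A_m$ with $gaA_m = 0$.
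The pairing $A_{s-m} \times A_m \rightarrow A_s$ is perfect, so $ga = 0$.
Thus $\times g : A_m \rightarrow A_{s-m}$ is not injective, although the
two spaces have the same dimension.
\end{proof}

\begin{remark}
The Hilbert function of $A_0$ is that of a Gorenstein algebra with the Weak
Lefschetz property, so by \cite{altafi} it is also that of a Gorenstein
algebra with the Strong Lefschetz property.  The obstruction is therefore
visible only in the Betti numbers.  They are needed in step (III), to
ensure that $S$ is Cohen-Macaulay and level.
\end{remark}


\section{Betti numbers of a complete intersection modulo a general linear
form}

Let $I \subset R$ be an Artinian complete intersection and $L$ a general
linear form.  Then $R/(I,L)$ is a quotient of $\bar R = R/(L)$ by $n$ forms
in $n-1$ variables.  Its minimal free resolution over $R$ is obtained from
the one over $\bar R$ by tensoring with the Koszul complex on $L$, so each
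of the two Betti tables determines the other.  We work over $\bar R$.

Such resolutions were studied in \cite{MM} for general forms and in
\cite{dannetun} for powers of general linear forms, in both cases by
passing to a linked Gorenstein algebra.  We use the same device to compare
the two situations.  Recall that the monomial complete intersection has the
Strong Lefschetz property, and hence so does a general complete
intersection of the same type.

\begin{theorem} \label{section}
Let $n \geq 6$, $a \geq 4$ and $d = (n-1)(a-1)-3$.  Let $I$ be a complete
intersection of type $(a,\dots,a,d)$ and let $L$ be a general linear form.
Then
\[
[\Tor_3^{\bar R}(R/(I,L),K)]_{d+4}
\]
is nonzero if $I = (x_1^a,\dots,x_{n-1}^a,x_n^d)$, and it is zero if $I$ is
general.
\end{theorem}

\begin{proof}
Put $c = n-1$ and identify $\bar R$ with $K[x_1,\dots,x_c]$.  In this proof
all Betti numbers are taken over $\bar R$.  The algebra
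$D = \bar R/(x_1^a,\dots,x_c^a)$ has the dual generator
$M = (X_1 \cdots X_c)^{a-1}$, of degree $d+3$.  Since $a \geq 4$, every
cubic $\Phi$ in $X_1,\dots,X_c$ equals $g \circ M$ for some form $g$ of
degree $d$.  With $G_\Phi = \bar R/\Ann(\Phi)$ and $A_\Phi = D/(g)$ there
is an exact sequence
\begin{equation} \label{link}
0 \rightarrow G_\Phi(-d) \rightarrow D \rightarrow A_\Phi \rightarrow 0 .
\end{equation}
The module $\Tor_i(D,K)$ is concentrated in degree $ia$, and
$d+4 \geq 5a-4 > 3a$.  Hence
\begin{equation} \label{compare}
\beta_{3,d+4}(A_\Phi) = \beta_{2,4}(G_\Phi).
\end{equation}

First let $I$ be the monomial complete intersection.  After rescaling the
variables we have $R/(I,L) = A_{\Phi_0}$, where
$\Phi_0 = (x_1+\dots+x_c)^d \circ M$.  By the Strong Lefschetz property of
$D$, no nonzero linear form annihilates $\Phi_0$.  So $G_{\Phi_0}$ has
Hilbert function $(1,c,c,1)$.  Up to a scalar, $\Phi_0$ is the coefficient
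of $\tau^d$ in $\prod (X_i+\tau)^{a-1}$.  This is the third elementary
symmetric function $e_3$ of the list in which each $X_i$ is repeated $a-1$
times.  Let $p = (a-1)\sum X_i$ be the sum of this list and put
$Y_i = X_i - p/2$.  Newton's identities give
\[
3e_3 = (a-1)\sum_{i=1}^c Y_i^3 + \frac{d+1}{8}\,p^3 .
\]
Moreover $(a-1)\sum Y_i = -\frac{d+1}{2}\,p$.  So the $Y_i$ are a basis of
the linear forms, and $Y_1,\dots,Y_c,p$ define $c+1$ points of
${\mathbb P}^{c-1}$ in linearly general position.  These points lie on a
rational normal curve, and by apolarity the ideal of the curve is contained
in $\Ann(\Phi_0)$.  Neither ideal contains a linear form, so the linear
strand of the resolution of the curve embeds in that of $G_{\Phi_0}$.  The
Eagon--Northcott complex then shows that
$\beta_{c-2,c-1}(G_{\Phi_0}) \neq 0$.  The resolution of $G_{\Phi_0}$ is
self-dual with last shift $c+3$, so $\beta_{2,4}(G_{\Phi_0}) \neq 0$.  The
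first claim now follows from (\ref{compare}).

For the second claim, take a general canonical curve of genus
$c+2 \geq 7$.  Its Clifford index is at least three, so by the theorem of
Schreyer and Voisin (\cite{schreyer}, \cite{voisin}) its ideal is generated
by quadrics whose first syzygies are generated by linear ones.  An Artinian
reduction of its coordinate ring is of the form $G_{\Phi_1}$, with Hilbert
function $(1,c,c,1)$ and $\beta_{2,4}(G_{\Phi_1}) = 0$.  These are open
conditions on the cubic $\Phi_1$, defined over $\mathbb Q$, so we may
assume that $\Phi_1$ has coefficients in $K$.  Write $\Phi_1 = g_1 \circ M$
and let
\[
I_1 = (x_1^a,\dots,x_c^a,\ g_1 + x_n^d).
\]
This is a complete intersection of the required type, and
$R/(I_1,x_n) = A_{\Phi_1}$ has $\beta_{3,d+4} = 0$ by (\ref{compare}).

By (\ref{link}), $A_{\Phi_1}$ has the same Hilbert function as
$A_{\Phi_0}$.  Since the monomial complete intersection has the Weak
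Lefschetz property, this is the smallest Hilbert function that $R/(I,L)$
can have for a complete intersection $I$ of the given type and a linear
form $L$.  The pairs $(I,L)$ which attain it form an open subset of an
irreducible parameter space, and on this subset the graded Betti numbers
are upper semicontinuous.  As it contains $(I_1,x_n)$, we get
$\beta_{3,d+4} = 0$ for the general pair.
\end{proof}

Proposition \ref{gor3} and Theorem \ref{gor} leave three codimensions
undecided.

\begin{question}
Is there a Gorenstein algebra of codimension four, five or six whose Betti
table is separating?
\end{question}

\end{document}
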